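# The Chern numbers of an arrangement complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum likelihood degree of the complement of a hyperplane arrangement is its top logarithmic Chern number. We compute all the logarithmic Chern numbers, for every matroid, from one Birkhoff factorization of the zeta function of the lattice of flats. Each Chern number is the multiple of the maximum likelihood degree predicted by Hirzebruch proportionality, plus iterated commutators of maximum likelihood degrees of boundary strata. For the Miyaoka–Yau discriminant the correction is a single sum over flats. We deduce the Miyaoka–Yau inequality for paving matroids of every rank, together with its equality cases. The inequality for arbitrary matroids is not proved.

## 1. Introduction

Let $U$ be the complement of an essential hyperplane arrangement in $\mathbb P^r_{\mathbb C}$. Varchenko conjectured, and Orlik and Terao proved, that a general master function on $U$ has $(-1)^r\chi(U)$ critical points [Var, OT]. Huh extended this count, the *maximum likelihood degree*, to all smooth very affine varieties [Huh]. His proof identifies it with the top Chern number of $\Omega^1_W(\log D)$, where $W=U\cup D$ is a normal crossing compactification. For an arrangement, he also identifies the degrees of the individual Chern classes with the coefficients of the shifted characteristic polynomial.

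Products of Chern classes carry more information. Already for lines in the plane, the characteristic polynomial does not determine the canonical volume $c_1^2$. These numbers are defined for every matroid [LRS, Man], and they are subject to strong positivity theorems [BEST, LS]. Over $\mathbb C$ they also satisfy the Miyaoka–Yau inequality, which is not a formal consequence of the positivity of the bundle. This suggests the following problem.

**Question.** *Does every loopless matroid of rank $r+1\ge3$ satisfy*
$$
2(r+1)\,c_1^{r-2}c_2\ \ge\ r\,c_1^r\ ? \tag{MY}
$$

For $r=2$ this is the theorem of de Bruijn and Erdős [dBE]; see [EFU, Man]. The inequalities of Miyaoka–Yau type in [ChL, Che] are different ones, since they concern the ordinary tangent class of the compactification.

This paper falls short of answering the Question in general. We compute both sides of (MY), and every other Chern number, for all matroids. We turn (MY) into a statement about the average rank of a flat, and we prove that statement for paving matroids.

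### 1.1. A factorization of the zeta function

Let $M$ be a loopless matroid of rank $n=r+1\geq1$ on a finite set $E$. Let $A(M)$ be its rational Chow ring, with generators $x_F$ indexed by the nonempty proper flats and degree map $\int_M$ [AHK]. The class $\alpha=\sum_{F\ni e}x_F$ does not depend on $e\in E$. Put
$$
\xi_j=-\alpha+\sum_{\operatorname{rk}F\ge j}x_F\quad(1\le j\le n),\qquad c=1+c_1+c_2+\cdots=\prod_{j=1}^n(1+\xi_j).
$$
If $M$ is the matroid of a complex arrangement and $W$ is its maximal wonderful compactification, then $c=c(\Omega^1_W(\log D))$. This is the staircase formula of Caraballo Alba and Liu [CL]; see also [FMR]. In general we take the product as the definition of the logarithmic Chern class. We omit the integral sign from Chern numbers.

We work in the incidence algebra of the lattice of flats. An invariant $f$ of matroids defines the element whose value on $[F,G]$ is $f((M|G)/F)$. Thus
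$$
(f*f')(M)=\sum_Ff(M|F)\,f'(M/F),\qquad [f,f']=f*f'-f'*f .
$$
Invariants defined by integration are set to zero in rank $0$. Let $\zeta(u)$ be the element with value $u^k$ on each interval of rank $k$.

Let $R$ be a commutative $\mathbb Q$-algebra and let $g\in R[[h]]$. There is a unique factorization
$$
\zeta\big(-g(h)/h\big)=Z_+*Z_- \tag{1}
$$
in which both factors have diagonal entries $1$, the other entries of $Z_+$ lie in $R[[h]]$, and the other entries of $Z_-$ lie in $h^{-1}R[h^{-1}]$. Write $[\,\cdot\,]_-$ for the polar part of a Laurent series.

**Theorem 1.** *The negative factor in (1) is*
$$
Z_-(M)=-\int_M\frac{g(\xi_1)\cdots g(\xi_n)}{h+\alpha}.
$$
*Moreover, with $u=-g(h)/h$,*
$$
\int_M\prod_{j=1}^ng(\xi_j)=\sum_{\emptyset=F_0\subsetneq\cdots\subsetneq F_k=E}(-1)^k\operatorname*{Res}_{h=0}\ u^{n_1}\Big[u^{n_2}\big[\cdots[u^{n_k}]_-\cdots\big]_-\Big]_-,
$$
*where the sum is over chains of flats and $n_i=\operatorname{rk}F_i-\operatorname{rk}F_{i-1}$.*

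Varying $g$ gives every Chern number. The choice $g=1+h$ recovers the relation with the characteristic polynomial; see Example 2.3.

Birkhoff factorization in a convolution algebra, and the recursion that solves it, are familiar from Connes and Kreimer [CK]. Loop groups also govern the commutativity equations on Losev–Manin spaces [LM, SZ], and Proposition 4.1 is an equation of that kind. What we add is the identification of the factors of (1) with intersection numbers of matroids.

### 1.2. Proportionality and the maximum likelihood degree

The top Chern number $c_r$ is Crapo's invariant $\beta(M)$. In the complex case it is the maximum likelihood degree of $U$. Let $\beta_k$ be the part of $\beta$ supported on intervals of rank $k$.

The open boundary strata of $W$ are products of arrangement complements. Hence $(\beta_{n_1}*\cdots*\beta_{n_k})(M)$ is the total maximum likelihood degree of the strata whose chains have rank jumps $n_1,\dots,n_k$.

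**Theorem 2.** *For each partition $\lambda$ of $r$ there is a rational linear combination $L_\lambda$ of iterated commutators of $\beta_1,\dots,\beta_r$, each of length at least two, such that*
$$
c_{\lambda_1}c_{\lambda_2}\cdots=\frac{\beta(M)}{r+1}\prod_i\binom{r+1}{\lambda_i}+L_\lambda(M)
$$
*for every loopless matroid $M$ of rank $r+1$.*

The first term is the Chern number that a compact ball quotient with signed Euler characteristic $\beta(M)$ would have. The second term vanishes for finite projective geometries. That special case is the local counterpart of proportionality for $p$-adically uniformized varieties [Mus, Kur].

### 1.3. The Miyaoka–Yau inequality

Write $\operatorname{vol}(M)=\int_Mc_1^r$, so that the volume is $1$ in rank one. For a nonempty proper flat $F$ of rank $k$, put
$$
\gamma_F=\binom{n-2}{k-1}\operatorname{vol}(M|F)\operatorname{vol}(M/F).
$$
This is the canonical volume of the boundary divisor indexed by $F$.

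**Theorem 3.** *Every loopless matroid of rank $n=r+1\ge3$ satisfies*
$$
2(r+1)\,c_1^{r-2}c_2-r\,c_1^r=\frac1{r-1}\sum_F(n-2\operatorname{rk}F)\,\gamma_F, \tag{2}
$$
$$
r(r+1)\,c_r-2\,c_1c_{r-1}=\sum_F(n-2\operatorname{rk}F)\,\beta(M|F)\,\beta(M/F), \tag{3}
$$
*where the sums are over the nonempty proper flats.*

Thus (MY) says that the flats, weighted by $\gamma_F$, have average rank at most $n/2$.

Recall that a matroid of rank $n$ is *paving* if every set of $n-1$ elements is independent.

**Theorem 4.** *Every paving matroid of rank at least three satisfies (MY). Equality holds if and only if the matroid has a coloop or is a finite projective plane.*

Almost all matroids are conjectured to be paving [MNWW]. Almost no paving matroid is representable over any field, by the counts of Knuth and Nelson [Knu, Nel]. Theorem 4 therefore does not follow from the geometric inequality.

### 1.4. Organization

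Section 2 proves Theorem 1, starting from the behavior of the classes $\xi_j$ on boundary divisors.

Section 3 lifts the factorization to a free algebra and proves Theorem 2.

Section 4 differentiates the factorization with respect to $g$. Theorems 3 and 4 are proved there.

## 2. Proof of Theorem 1

### 2.1. Restriction to the boundary

We use the following standard properties of the Chow ring; see [AHK] and [BHMPW, Section 2]. First, $\int_M\alpha^r=1$. Second, for each nonempty proper flat $F$ there is a ring homomorphism
$$
\varphi_F:A(M)\to A(M|F)\otimes A(M/F)\quad\text{with}\quad\int_Mx_F\,\eta=\Big(\int_{M|F}\otimes\int_{M/F}\Big)\varphi_F(\eta).
$$
It sends $x_G$ to $x_G\otimes1$ if $G\subsetneq F$, to $1\otimes x_{G\setminus F}$ if $G\supsetneq F$, and to zero if $G$ and $F$ are incomparable. Finally,
$$
\varphi_F(\alpha)=1\otimes\alpha,\qquad\varphi_F(x_F)=-\alpha\otimes1-1\otimes\xi_1 .
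$$
Here $\xi_1=\sum_{G\not\ni e}x_G$ is the class denoted by $\beta$ in those references.

**Lemma 2.1.** *Let $1\le k<n$, and let $P$ and $Q$ be power series in $k$ and $n-k$ variables. For each flat $F$ of rank $k$,*
$$
\int_Mx_F\,P(\xi_1,\dots,\xi_k)\,Q(\xi_{k+1},\dots,\xi_n)=\int_{M|F}P(\xi)\int_{M/F}Q(\xi).
$$
*Summing over these flats replaces $x_F$ on the left by $\xi_k-\xi_{k+1}$.*

*Proof.* By definition,
$$
\xi_j-\xi_{j+1}=\sum_{\operatorname{rk}G=j}x_G,\qquad\xi_n=-\alpha .
$$
This gives the last assertion. It also gives $\varphi_F(\xi_j)=1\otimes\xi_{j-k}$ for $j>k$. Then
$$
\varphi_F(\xi_k)=\varphi_F(x_F)+1\otimes\xi_1=-\alpha\otimes1=\xi_k\otimes1,
$$
and descending induction gives $\varphi_F(\xi_j)=\xi_j\otimes1$ for $j\le k$. The $\xi_j$ are nilpotent, so power series may be evaluated on them. ∎

We apply the lemma with coefficients in $R((h))$, where each $h-\xi_j$ is invertible. For a loopless matroid $N$ of rank $k\geq 1$, the equality $\int_N\alpha^{k-1}=1$ gives
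$$
u^k=-g(h)^k\int_N\frac1{h-\xi_k},\qquad u=-g(h)/h. \tag{4}
$$

### 2.2. Existence and uniqueness

**Lemma 2.2.** *The factorization (1) exists and is unique.*

*Proof.* On an interval $[F,G]$ of rank $k>0$, equation (1) reads
$$
Z_+[F,G]+Z_-[F,G]=u^k-\sum_{F\subsetneq H\subsetneq G}Z_+[F,H]\,Z_-[H,G].
$$
The right side is known by induction on $k$. The two terms on the left must be its regular part and its polar part. ∎

### 2.3. Proof of Theorem 1

Write $G_k=\prod_{j>k}g(\xi_j)$, with $G=G_0$ and $G_n=1$. Define two elements of the incidence algebra by
$$
\mathsf A(M)=\int_M\frac G{h-\xi_n},\qquad\mathsf B(M)=\int_M\frac G{h-\xi_1}.
$$
Their entries lie in $h^{-1}R[h^{-1}]$. By Lemma 2.1,
$$
(\mathsf B*\mathsf A)(M)=\sum_{k=1}^{n-1}\int_M\frac{(\xi_k-\xi_{k+1})\,G}{(h-\xi_1)(h-\xi_n)}=\int_M\frac{(\xi_1-\xi_n)\,G}{(h-\xi_1)(h-\xi_n)}=\mathsf B(M)-\mathsf A(M).
$$
The same holds on every interval, so $1+\mathsf B$ is the inverse of $1-\mathsf A$.

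Next we compute $\zeta(u)*(1+\mathsf B)$ at $M$. By (4) and Lemma 2.1, for $1\le k<n$ the flats of rank $k$ contribute
$$
\sum_{\operatorname{rk}F=k}u^k\,\mathsf B(M/F)=-\int_Mg(h)^kG_k\Big(\frac1{h-\xi_k}-\frac1{h-\xi_{k+1}}\Big).
$$
The empty flat contributes $\int_MG_0/(h-\xi_1)$, and $E$ contributes $-\int_Mg(h)^n/(h-\xi_n)$. Collecting the terms with the same denominator, we find
$$
\big(\zeta(u)*(1+\mathsf B)\big)(M)=-\sum_{k=1}^n\int_Mg(h)^{k-1}G_k\,\frac{g(h)-g(\xi_k)}{h-\xi_k}.
$$
Each divided difference is a power series in $h$ and $\xi_k$, so the right side has no pole. Lemma 2.2 now gives
$$
Z_+=\zeta(u)*(1+\mathsf B),\qquad Z_-=1-\mathsf A .
$$
This is the first assertion.

The vanishing of the polar part of $Z_+$ can be written as
$$
\mathsf B=-\big[(\zeta(u)-1)*(1+\mathsf B)\big]_- .
$$
Iterating expresses $\mathsf B(M)$ as a sum over chains. Its residue is $\int_MG$, which gives the second assertion. ∎

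**Example 2.3.** Take $g=1+h$, and put $Y(t)=\zeta(-1)^{-1}*\zeta(-t)$. Then $Y(t)(M)=(-1)^n\chi_M(t)$, where $\chi_M$ is the characteristic polynomial. Since $Y(1)=1$, the factors in (1) are $Z_+=\zeta(-1)$ and $Z_-=Y(1+1/h)$. Therefore
$$
\int_M\frac c{h+\alpha}=(-1)^r\chi_M(1+1/h).
$$
This is the known formula for the Chern–Schwartz–MacPherson class of an arrangement complement [Huh, Section 3], and for its matroid version [LRS]. Comparing the coefficients of $h^{-1}$ and $h^{-2}$ gives
$$
c_r=(-1)^r\chi_M'(1)=\beta(M),\qquad Y'(1)=-\beta,\qquad Y''(1)(M)=2\int_M\alpha\,c_{r-1}. \tag{5}
$$

## 3. Commutators of maximum likelihood degrees

Let $\mathcal S=\mathbb Q\langle S_1,S_2,\dots\rangle$ be the free algebra with $\deg S_k=k$, and put $S_0=1$. With the coproduct $S_k\mapsto\sum_iS_i\otimes S_{k-i}$, it is the algebra of noncommutative symmetric functions [GKLLRT]. Sending $S_k$ to the indicator function of the intervals of rank $k$ defines a homomorphism to the incidence algebra. The value of $S_{n_1}\cdots S_{n_k}$ at $M$ is the number of chains of flats from $\emptyset$ to $E$ with rank jumps $n_1,\dots,n_k$.

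*Proof of Theorem 2.* The proof of Lemma 2.2 applies to the completion of any connected graded algebra. So the series $\sigma=\sum_ku^kS_k$, with $u=-g(h)/h$, has a unique factorization $\sigma=\sigma_+\sigma_-$. It maps to (1). Put
$$
X_g=-\operatorname{Res}\sigma_- .
$$
By Theorem 1, the value of $X_g$ at $M$ is $\int_M\prod_jg(\xi_j)$.

The coproduct of $\sigma$ is $\sigma\otimes\sigma$. By uniqueness of the factorization in the completion of $\mathcal S\otimes\mathcal S$, the coproduct of $\sigma_-$ is $\sigma_-\otimes\sigma_-$. Comparing coefficients of $h^{-1}$ shows that $X_g$ is primitive.

Modulo products of elements of positive degree, the degree $n$ part of $\sigma_-$ is $[u^n]_-S_n$. Hence the degree $n$ part of $X_g$ satisfies
$$
X_{g,n}\equiv(-1)^{r}\big([h^r]\,g^n\big)\,S_n, \tag{6}
$$
where $[h^r]$ extracts a coefficient.

Let $B_n=X_{1+h,\,n}$. It maps to $\beta_n$ by (5), and it is congruent to $(-1)^{n-1}nS_n$ by (6). Thus the $B_n$ are free generators of $\mathcal S$, and they are primitive. Friedrichs' theorem says that, in a free algebra over $\mathbb Q$ on primitive generators, the primitive elements form the Lie algebra on those generators [Reu, Theorem 1.4]. Using (6) again,
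$$
X_{g,n}=\frac{[h^r]\,g^n}n\,B_n+\big(\text{iterated commutators of }B_1,\dots,B_r\big). \tag{7}
$$

Now take $g=1+a_1h+\cdots+a_rh^r$ with indeterminate coefficients. The degree $r$ part of $\prod_jg(\xi_j)$ is $\sum_{\mu\vdash r}a_{\mu_1}a_{\mu_2}\cdots m_\mu(\xi)$, where $m_\mu$ is the monomial symmetric polynomial. The coefficient $[h^r]g^n$ is the same expression at $\xi=(1,\dots,1)$. By (7), every homogeneous symmetric polynomial $f$ of degree $r$ therefore satisfies
$$
\int_Mf(\xi)=f(1,\dots,1)\,\frac{\beta(M)}n+L_f(M),
$$
where $L_f$ is a combination of iterated commutators that does not depend on $M$. Taking $f$ to be a product of elementary symmetric polynomials proves the theorem. ∎

**Example 3.1.** In a projective geometry of order $q$ and rank $n$, the number of chains with given rank jumps is a Gaussian multinomial coefficient. It does not depend on the order of the jumps, so all commutators vanish. In particular, equality holds in (MY), and
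$$
\operatorname{vol}(M)=n^{n-2}\beta(M)=n^{n-2}\prod_{i=1}^{n-1}(q^i-1).
$$

## 4. The Miyaoka–Yau discriminant

### 4.1. Varying the factorization

Let $\mathsf N$ be the derivation of the incidence algebra that multiplies each entry by the rank of its interval. Put $p_j=\sum_i\xi_i^j$, so that
$$
p_0=n,\qquad p_1=c_1,\qquad p_2=c_1^2-2c_2 .
$$
For a fixed $g$, with $G=\prod_ig(\xi_i)$ as before, define $P_j(M)=\int_Mp_j\,G$.

**Proposition 4.1.** *For every $j\ge0$,*
$$
\int_M(p_1p_j-n\,p_{j+1})\,G=[P_0,P_j](M).
$$

*Proof.* We suppress the convolution sign. Given $f\in R[[h]]$, replace $g$ by $g(1+\varepsilon f)$ over $R[\varepsilon]/(\varepsilon^2)$. Denote the coefficient of $\varepsilon$ by a dot. Then $\dot\zeta=f\,\mathsf N\zeta$, and (1) gives
$$
Z_+^{-1}\dot Z_++\dot Z_-Z_-^{-1}=f\,\big(Z_+^{-1}\,\mathsf NZ_++(\mathsf NZ_-)Z_-^{-1}\big).
$$
Set $P=-(\mathsf NZ_-)Z_-^{-1}$. Taking polar parts, we obtain
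$$
\dot Z_-Z_-^{-1}=-[fP]_- . \tag{8}
$$

The residue of the left side is the residue of $\dot Z_-$. By Theorem 1, its value at $M$ is $-\int_MG\sum_if(\xi_i)$. Choosing $f=h^j$ for each $j$ shows that
$$
P=\sum_{j\ge0}P_j\,h^{-j-1}.
$$
This holds over every $R$, and hence also for the perturbed series.

Now take $f=h$. Then $\dot P_j(M)=\int_Mp_1p_jG$. Equation (8) becomes $\dot Z_-=CZ_-$ with $C=P_0-hP$. Differentiating the definition of $P$ gives
$$
\dot P=-\mathsf NC+[C,P]=\mathsf N(hP-P_0)+[P_0,P].
$$
Comparing coefficients of $h^{-j-1}$ yields $\dot P_j=\mathsf NP_{j+1}+[P_0,P_j]$, as required. ∎

### 4.2. Proof of Theorem 3

Apply Proposition 4.1 with $g=e^h$ and $j=1$. Since $p_1^2-np_2=2nc_2-rc_1^2$, the left side is
$$
\frac{2n\,c_1^{r-2}c_2-r\,c_1^r}{(r-2)!}.
$$
On a loopless matroid $N$ of rank $k\geq1$,
$$
P_0(N)=\frac{k\operatorname{vol}(N)}{(k-1)!},\qquad P_1(N)=\frac{(k-1)\operatorname{vol}(N)}{(k-1)!}.
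$$
A nonempty proper flat $F$ of rank $k$ therefore contributes to the right side the term
$$
\big(k(n-k-1)-(k-1)(n-k)\big)\frac{\operatorname{vol}(M|F)\operatorname{vol}(M/F)}{(k-1)!\,(n-k-1)!}=\frac{(n-2k)\,\gamma_F}{(r-1)!}.
$$
This proves (2).

For (3), note that $\mathsf N$ acts on $\zeta(-t)$ as $t\,d/dt$. By (5), $\mathsf N\zeta(-1)=-\zeta(-1)*\beta$. Applying $\mathsf N$ once more gives
$$
Y''(1)=\zeta(-1)^{-1}*(\mathsf N^2-\mathsf N)\zeta(-1)=\beta*\beta-\mathsf N\beta+\beta .
$$
By (5) again,
$$
2\int_M\alpha\,c_{r-1}=(\beta*\beta)(M)-r\beta(M).
$$
Lemma 2.1 gives $\int_Mx_F\,c_{r-1}=\beta(M|F)\beta(M/F)$. The definition of the $\xi_j$ gives
$$
\sum_F\operatorname{rk}(F)\,x_F=c_1+n\alpha. \tag{9}
$$
So the right side of (3) equals
$$
n(\beta*\beta)(M)-2\int_M(c_1+n\alpha)\,c_{r-1}=nr\,\beta(M)-2c_1c_{r-1}.
$$
This proves (3). ∎

**Example 4.2.** In dimensions two and three, Theorem 3 determines all the commutators in Theorem 2. For $r=2$,
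$$
c_1^2=3\beta_3-\tfrac12[\beta_1,\beta_2].
$$
Here $\frac12[\beta_1,\beta_2]$ is the number of flats of rank two minus the number of flats of rank one. For $r=3$,
$$
c_1c_2=6\beta_4-[\beta_1,\beta_3],\qquad c_1^3=16\beta_4-\tfrac{11}3[\beta_1,\beta_3]+\tfrac16[\beta_1,[\beta_1,\beta_2]].
$$

**Corollary 4.3.** *If a loopless matroid of rank $n\geq3$ is representable over $\mathbb C$, then*
$$
\sum_F\operatorname{rk}(F)\,\gamma_F\ \le\ \frac n2\sum_F\gamma_F .
$$

*Proof.* The inequality (MY) holds for $\Omega^1_W(\log D)$ whenever $W$ is a smooth complex projective variety, $D$ is a simple normal crossing divisor, and $K_W+D$ is nef [GT]. On the wonderful compactification, $\Omega^1_W(\log D)$ is globally generated [Huh, Section 3]. Its determinant is therefore nef, and (2) applies. ∎

### 4.3. Proof of Theorem 4

Let $M$ be paving of rank $r+1\geq3$ on $m$ elements. For a hyperplane $H$ of $M$, put
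$$
k_H=|H|,\qquad t_H=k_H-r,\qquad T=m-r-1 .
$$
Every $r$-element set lies in exactly one hyperplane. Two distinct hyperplanes therefore share at most $r-1$ elements.

**Lemma 4.4.** *We have*
$$
2(r+1)c_1^{r-2}c_2-rc_1^r=m\,T^{r-1}-\sum_H(k_H+1)\,t_H^{r-1}.
$$

*Proof.* In any loopless matroid, $m\alpha=\sum_F|F|\,x_F$. Together with (9), this gives
$$
c_1=T\alpha-\sum_F(|F|-\operatorname{rk}F)\,x_F .
$$
In particular, the uniform matroid of rank $j$ on $k$ elements has volume $(k-j)^{j-1}$.

In $M$, the flats of rank less than $r$ are independent, and the hyperplanes are uniform. Hence $\gamma_F=0$ for $2\le\operatorname{rk}F<r$, and $\gamma_H=t_H^{r-1}$. By (2), the left side of the lemma is $\sum_{e\in E}\gamma_{\{e\}}-\sum_H\gamma_H$.

We have $c_1=T\alpha-\sum_Ht_Hx_H$. Also $\alpha x_H=0$, as one sees by computing $\alpha$ with an element outside $H$. Since $\gamma_F=\int_Mx_Fc_1^{r-1}$ by Lemma 2.1,
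$$
\sum_e\gamma_{\{e\}}+\sum_Hk_H\gamma_H=m\int_M\alpha\,c_1^{r-1}=m\,T^{r-1}.
$$
The lemma follows. ∎

It remains to prove
$$
m\,T^{r-1}\ \ge\ \sum_H(k_H+1)\,t_H^{r-1} \tag{10}
$$
and to find its equality cases. We use induction on $r$.

Let $r=2$, and let $b$ be the number of hyperplanes. Counting pairs of elements shows that the right side of (10) is $m(m-1)-2b$. So (10) says that $b\ge m$. By the de Bruijn–Erdős theorem this holds, with equality exactly for projective planes and near-pencils [dBE]. The near-pencils are the simple matroids of rank three with a coloop.

Let $r\ge3$. If every $t_H$ is zero, then (10) is clear, and equality means that $M$ is free. Otherwise choose a hyperplane $H_0$ with $k_{H_0}\ge r+1$ and an element $e_0\notin H_0$. Define weights
$$
y_e=\frac{r-1}{k_{H_0}}\quad(e\in H_0),\qquad y_{e_0}=1,\qquad y_e=0\quad\text{otherwise}.
$$
Then $y(E)=r$ and $y(H_0)=r-1$. Every other hyperplane satisfies
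$$
y(H)\le\frac{(r-1)^2}{r+1}+1\le r-1,
$$
where the last step uses $r\ge3$. The nonnegative weights $w_e=1-y_e$ thus satisfy
$$
w(E)=T+1,\qquad w(H)\ge t_H+1\quad\text{for every }H .
$$

Each contraction $M/e$ is paving of rank $r$ on $m-1$ elements. Its hyperplanes are the sets $H\setminus e$ with $e\in H$, and the numbers $T$ and $t_H$ are unchanged. The induction hypothesis gives
$$
(m-1)\,T^{r-2}\ \ge\ \sum_{H\ni e}k_H\,t_H^{r-2}.
$$
Multiplying by $w_e$ and summing over $e$, we get
$$
(m-1)(T+1)\,T^{r-2}\ \ge\ \sum_Hk_H(t_H+1)\,t_H^{r-2}. \tag{11}
$$

The function
$$
\theta(k)=\frac{(k+1)(k-r)}{k(k-r+1)}=1-\frac r{k(k-r+1)}
$$
is nonnegative and strictly increasing for $k\ge r$. Multiply (11) by $\theta(m-1)$. The left side becomes $mT^{r-1}$. Since $k_H\le m-1$, the right side becomes at least
$$
\sum_H\theta(k_H)\,k_H(t_H+1)\,t_H^{r-2}=\sum_H(k_H+1)\,t_H^{r-1}.
$$
This proves (10).

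Equality forces $\theta(k_{H_0})=\theta(m-1)$, so $k_{H_0}=m-1$ and $e_0$ is a coloop. Conversely, if $e$ is a coloop, the hyperplane $E\setminus e$ alone contributes $mT^{r-1}$ to the right side of (10), so equality holds. ∎

**Remark 4.5.** One cannot prove (MY) in general by comparing the flats of ranks $k$ and $n-k$ separately for each $k$. Consider the affine geometry $\mathrm{AG}(4,2)$, of rank $5$. Its lines have two points, so $\gamma_F=0$ for every flat of rank two. Each of its $140$ planes has restriction $U_{3,4}$ and contraction $U_{2,3}$, so $\gamma_F=3$ in rank three. These two ranks together contribute $-420$ to the sum in (2), and this has to be offset by ranks one and four. We do not know whether the sums in (2) and (3) are nonnegative for all matroids.
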